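# Transmission of open states through a completely inhomogeneous DNA chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study kinks of the sine-Gordon equation for a DNA chain whose stacking and hydrogen bonding energies vary arbitrarily from site to site, with small amplitude $\epsilon$. We prove that a slow kink with energy above a static barrier crosses an exponentially long sequence, remains stable for all time, and recovers its velocity and width up to exponentially small errors. For a localized inhomogeneity, including a point impurity, this determines the critical velocity of the full field equation to within $e^{-c/\sqrt\epsilon}$.

## 1. Introduction

Englander et al. [1] proposed that open states of DNA travel as solitons, and the plane base rotator model of Yomosa [2] and of Takeno and Homma [3] identifies them with sine-Gordon kinks. Daniel and Vasumathi [4] made both the stacking and the hydrogen bonds site-dependent. From a formal first order expansion for two profiles, they concluded that the kink is stable, keeps its width and changes its velocity by $O(\epsilon)$. Their profiles are functions of the coordinate moving with the kink.

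A base sequence, however, is fixed to the chain, and a kink crossing it emits radiation. Formal theory and simulation predict a critical velocity for transmission, which is exponentially small for an attractive impurity [5–8]. Gomide, Guardia and Seara [9] proved this for a reduced model with two degrees of freedom and left its relation to the field equation open. For the field equation with a point impurity, Moroni and Plaza [10] recently established well-posedness and settled the stability of static kinks. Stuart [11] controlled moving kinks for times of order $1/\epsilon$. For an external force, Mashkin [12] reached any polynomial accuracy on a polynomial time scale, and later considered data lying on an invariant manifold for special analytic forces. For the three-dimensional nonlinear Schrödinger equation with a Schwartz potential, where stronger dispersion is available, Bambusi and Maspero [13] controlled slow solitons for times $\epsilon^{-r}$, for every $r$. Cuccagna and Maeda [14] treated solitons of energy of order one for all time.

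In this paper we prove three results for the full equation of [4] with fixed, possibly discontinuous, coefficients. In any bounded sequence, a slow kink above the barrier follows a particle trajectory with exponential accuracy for an exponentially long time (Theorem 1). If the sequence has finite length, which may be exponentially large, the energy decides transmission outside an exponentially narrow window, and the transmitted kink is stable for all time (Theorem 2). Faster kinks are also transmitted and stable, with no first order change in their final velocity (Theorem 3). To our knowledge, the resulting critical velocity is the first rigorous one for this field equation. Section 2 introduces the model and the barrier, section 3 contains the theorems and their proofs, and section 4 concludes.

## 2. Hamiltonian, equation of motion and energy barrier

Let $\Psi$ be twice the rotation angle of the bases and $\Pi=\Psi_t$. The continuum model of [4] is

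$$E(\Psi,\Pi)=\int\Big[\tfrac12\Pi^2+\tfrac12 f\Psi_z^2+g(1-\cos\Psi)\Big]dz,$$

$$\Psi_{tt}+\mathcal A(\Psi)=0,\qquad \mathcal A(\Psi)=-(f\Psi_z)_z+g\sin\Psi,\tag{1}$$

with $f=1+\epsilon s(z)$, $g=1+\epsilon h(z)$ and $\epsilon>0$ small. We write $E^0$ for the energy at $\epsilon=0$. Here $s$ is a real measurable function and $h$ is a real measure, so that abasic sites may be point masses. We assume

$$|s(z)|\le\rho(z),\qquad |h|([z,z+1])\le\rho(z),\qquad 0<\rho\le1,\qquad \rho(z)\le e^{|z-z'|/4}\rho(z').$$

The choice $\rho\equiv1$ allows any bounded sequence. If we can take $\rho=e^{-(|z|-\ell)_+/4}$ with $\ell\ge1$, we say that the inhomogeneity has *length* $\ell$.

Let $\|\cdot\|$ and $\|\cdot\|_{\pm1}$ be the norms of $L^2$ and $H^{\pm1}$. Pairs are measured in $H^1\times L^2$. We write $\lesssim$ for an inequality up to a constant. All constants are independent of $\epsilon,s,h,\rho$ and of the parameter $\delta$ below. Summing the Sobolev inequality over unit intervals gives

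$$\int|y|^2\,d|h|\lesssim\|y\|\,\|y\|_1.\tag{2}$$

Put $K(z)=4\arctan e^z$, $K_\xi=K(\cdot-\xi)$ and $\gamma=(1-v^2)^{-1/2}$. The free kink with position $\xi$, velocity $v$, width $1/\gamma$ and energy $E^0=8\gamma$ is

$$S(\xi,v)=(k,-vk_z),\qquad k=K(\gamma(z-\xi)).$$

A *solution* is a continuous curve $X=(\Psi,\Pi)$ in $(K+H^1)\times L^2$ that satisfies (1) and conserves $E$. Global existence and uniqueness are standard for bounded $h$, and are proved in [10] for $s=0$ and a point mass. Our results hold for every solution. Antikinks are covered by $\Psi\to-\Psi$.

The operator $L_\xi=-\partial_z^2+\cos K_\xi$ has spectrum $\{0\}\cup[1,\infty)$ and kernel spanned by $K_\xi'$. Its quadratic form is $\|y_z+\tanh(z-\xi)y\|^2$. We define

$$U(\xi,v)=2\int(\gamma^2s+h)\,\mathrm{sech}^2\gamma(z-\xi)\,dz,$$

$$\Gamma(\zeta)=\inf\{E(\Psi,0):\Psi(\zeta)=\pi\},\qquad E_*=\sup_\zeta\Gamma(\zeta).$$

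Thus $E(S)=8\gamma+\epsilon U$. The *barrier* $E_*$ is the energy needed to place the centre of the open state at the most unfavourable site.

**Lemma 1.**

(a) *If $\Psi(\zeta)=\pi$ and $b=\Psi_z-2\gamma\sin(\Psi/2)$ is small in $L^2$, then $\|\Psi-k(\zeta,v)\|_1\lesssim\|b\|$, uniformly for bounded $\gamma$.*

(b) *If $\varphi(\zeta)=\pi$ and $\|\varphi-K_\zeta\|_1\lesssim\epsilon$, then $\Gamma(\zeta)\ge E(\varphi,0)-C\|\mathcal A(\varphi)\|_{-1}^2$.*

*Proof.* (a) After rescaling we may take $\gamma=1$ and $\zeta=0$. The map $\Psi\mapsto b$ has derivative $\partial_z+\tanh z$ at $K$. On $\{y\in H^1:y(0)=0\}$ this has the bounded inverse $b\mapsto\mathrm{sech}\,z\int_0^z b(z')\cosh z'\,dz'$. The claim follows from the inverse function theorem and uniqueness for the differential equation.

(b) Let $\Psi(\zeta)=\pi$ and $E(\Psi,0)\le E(\varphi,0)$. By (2), $E^0(\Psi,0)\le 8+C\epsilon$. The Bogomolny identity $E^0(\Psi,0)=8+\frac12\|\Psi_z-2\sin(\Psi/2)\|^2$ and (a) give $\|\Psi-K_\zeta\|_1\lesssim\sqrt\epsilon$. Now $y=\Psi-\varphi$ vanishes at $\zeta$, and $L_\zeta$ is coercive on such functions by the proof of (a). Hence $E(\Psi,0)-E(\varphi,0)\ge\langle\mathcal A(\varphi),y\rangle+c\|y\|_1^2$. ∎

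Taking $\varphi=K_\zeta$, we obtain

$$\Gamma(\zeta)=8+\epsilon U(\zeta,0)+O(\epsilon^2\rho(\zeta)^2).\tag{3}$$

## 3. Effect of a fixed base sequence on the travelling open state

For slow kinks we use a velocity scale $\delta$ and a small number $\sigma$ satisfying

$$\sqrt\epsilon\le a\delta,\qquad \delta\le\delta_0,\qquad \sigma=e^{-a/\delta}.\tag{4}$$

The absolute constant $a$ is chosen so small that each of the finitely many terms $e^{-c/\delta}$ below is at most $\sigma^{102}$. Then $\delta_0$ is chosen so small that $\sigma$ is small and $\sigma\le\delta$.

### 3.1 Soliton perturbation theory to exponential accuracy

We first deform the free kinks into an almost invariant family. The method is optimal truncation, due to Neishtadt [15]; see also [16] and the finite order construction in [12]. Let $\mathcal D_r=\{(\xi,v)\in\mathbb C^2:|\mathrm{Im}\,\xi|<r_0r,\ |v|<\delta r\}$, where $r_0$ is a small constant. For complex $\xi$, $\rho$ means $\rho(\mathrm{Re}\,\xi)$.

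**Lemma 2.** *There are holomorphic functions $\varphi(\xi,v)\in K+H^1$, $\lambda(\xi,v)$ and $H(\xi,v)$ on $\mathcal D_2$, even in $v$ and real for real arguments, with the following properties. Put*

$$D=v\partial_\xi+\lambda\partial_v,\qquad \Phi=(\varphi,D\varphi),\qquad \mathcal R=D^2\varphi+\mathcal A(\varphi).$$

*Then*

$$\|\Phi-S\|+|\lambda|\lesssim\epsilon\rho,\qquad H=8\gamma+\epsilon U(\xi,0)+O(\epsilon\delta^2),\tag{5}$$

$$DH=0,\qquad \|\mathcal R\|_{-1}+|E(\Phi)-H|\le\sigma^{101}.\tag{6}$$

*Proof.* Write $\varphi=k+u$ and $\tilde u=\varphi-K_\xi$. Since $D^2K_\xi=v^2K_\xi''-\lambda K'_\xi$,

$$\mathcal R=L_\xi u-\lambda K_\xi'+\mathcal S(u,\lambda),\qquad \mathcal S=[\mathcal A(k+u)-L_\xi u]+D^2\tilde u+v^2K''_\xi .$$

The map $(u,\lambda)\mapsto(L_\xi u-\lambda K'_\xi,\langle u,K'_\xi\rangle)$ from $H^1\times\mathbb C$ to $H^{-1}\times\mathbb C$ is uniformly invertible for real $\xi$, and therefore for $|\mathrm{Im}\,\xi|<4r_0$.

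Start from $(u_0,\lambda_0)=0$, for which $\|\mathcal R_0\|_{-1}\lesssim\epsilon\rho$ on $\mathcal D_4$. At step $n$, add the increment $(\Delta u,\Delta\lambda)$ that this map sends to $(-\mathcal R_n,0)$. Then $\mathcal R_{n+1}=\mathcal S_{n+1}-\mathcal S_n$.

Suppose inductively that $\|u\|_1+|\lambda|\lesssim\epsilon$, so that $\|\tilde u\|_1\lesssim\delta^2$. The bracket in $\mathcal S$ is then Lipschitz from $H^1$ to $H^{-1}$ with constant $O(\delta^2)$. If $r$ is reduced by $\eta$, Cauchy's estimate bounds $\partial_v$ by $C/(\delta\eta)$ and $D$ by $C\delta/\eta$. This also holds with the slowly varying weight $\rho$. Moreover,

$$D_{n+1}^2\tilde u_{n+1}-D_n^2\tilde u_n=D_{n+1}^2\Delta u+D_{n+1}(\Delta\lambda\,\partial_v\tilde u_n)+\Delta\lambda\,\partial_vD_n\tilde u_n .$$

Consequently

$$\sup_{\mathcal D_{r-2\eta}}\rho^{-1}\|\mathcal R_{n+1}\|_{-1}\le C\frac{\delta^2}{\eta^2}\sup_{\mathcal D_r}\rho^{-1}\|\mathcal R_n\|_{-1}.$$

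Take $\eta=M\delta$, with $M$ so large that the factor is at most $1/2$. The increments then sum to $O(\epsilon\rho)$, which closes the induction. After $\lfloor1/(2\eta)\rfloor$ steps we have $\|\mathcal R\|_{-1}\lesssim\epsilon\rho e^{-c/\delta}$ on $\mathcal D_3$. Every step preserves reality and evenness.

Set $H=E(\Phi)$. The two components of $\Phi-S$ are $O(\epsilon\rho)$ and $O(\epsilon\delta\rho)$, while those of $dE^0(S)$ are $O(\delta^2)$ and $O(\delta)$. This gives (5), and hence $H_v/v=8+O(\delta^2)$ on a slightly smaller domain.

The function $DH=\langle\mathcal R,D\varphi\rangle$ is odd in $v$. So $DH/H_v$ is holomorphic, and it is $O(\epsilon\rho e^{-c/\delta})$ by the maximum principle. We subtract it from $\lambda$, keeping $\varphi$ and $H$. Now $DH=0$, while $\Phi$, $E(\Phi)$ and $\mathcal R$ change by $O(\epsilon\rho e^{-c/\delta})$ on $\mathcal D_2$. ∎

On $\mathcal D_1$, Cauchy's estimate gives

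$$\|D\varphi\|_1+\|\partial_v\varphi\|_1\lesssim\delta,\qquad\|\partial_vD\varphi+K_\xi'\|_1\lesssim\delta^2,\qquad\|\partial_{\xi,v}\mathcal R\|_{-1}\lesssim\sigma^{100}.\tag{7}$$

With $W(\xi)=H(\xi,0)$ we also have, for real arguments,

$$3v^2\le H-W\le5v^2,\qquad |W-8|+|W''|\lesssim\epsilon.$$

We claim that $\sup W\le E_*+C\sigma^{100}$. Choose $\xi$ with $\sup W-W(\xi)\le\sigma^{100}$. Since $W''$ is bounded, $|W'(\xi)|\lesssim\sigma^{50}$. At $(\xi,0)$ we have $\lambda=-W'/H_{vv}$, $D\varphi=0$ and $D^2\varphi=\lambda\partial_vD\varphi$. Hence $\|\mathcal A(\varphi)\|_{-1}\lesssim\sigma^{50}$. Lemma 1(b), applied at a point where $\varphi=\pi$, proves the claim.

Now consider the particle equations

$$\dot\xi=v,\qquad\dot v=\lambda(\xi,v),\tag{8}$$

with initial data such that $0<v_0\le a\delta$ and $H(\xi_0,v_0)\ge E_*+\sigma/2$. Since $H$ is conserved,

$$c\sqrt\sigma\le v(t)\le\delta/2\qquad\text{for all }t\in\mathbb R.\tag{9}$$

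Since $|\dot\xi|\le\delta$ and $|\dot v|\lesssim\delta^2$ on $\mathcal D_1$, the orbit extends holomorphically to $|\mathrm{Im}\,t|\le c/\delta$ within $\mathcal D_1$.

### 3.2 Stability of the perturbed soliton

Along this orbit, let

$$L(t)=-\partial_zf\partial_z+V(t),\qquad V(t)=g\cos\varphi(t).$$

As maps from $H^1$ to $H^{-1}$, $L(t)=L_{\xi(t)}+O(\delta^2)$ and $\dot V=O(\delta)$. The equation

$$y_{tt}+L(t)y=F\tag{10}$$

is well posed for $Y=(y,y_t)\in H^1\times L^2$ when $F\in L^2_{\rm loc}(\mathbb R;L^2)$, and it satisfies the energy identity [17, Ch. 3, §8].

A direct energy estimate allows exponential growth on time scales that are only powers of $1/\delta$. The next lemma excludes this, without using any decay of the radiation. It rests on the adiabatic invariance of the wave action, which we exploit through an Agmon-type estimate in the time frequency.

**Lemma 3.** *If $F=0$, then $\|Y(t)\|\lesssim\sigma^{-11}e^{\sigma^2|t-t'|}\|Y(t')\|$ for all $t,t'$.*

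*Proof.* Let $[\![\cdot]\!]_j$ denote the norm of $L^2(\mathbb R_t;H^j)$, with the index omitted for $j=0$ and for scalar functions. Fix a small absolute constant $\nu_1$, and let $\sigma^2\le\nu\le\nu_1$. We first show that any solution of (10) with $N=(\int e^{-2\nu t}\|Y\|^2dt)^{1/2}<\infty$ satisfies

$$N\lesssim\sigma^{-11}[\![e^{-\nu t}F]\!].\tag{11}$$

Put $x=e^{-\nu t}y$, $P=(\partial_t+\nu)^2+L(t)$ and $G=[\![Px]\!]+\sigma^{100}N$. It suffices to prove $N\lesssim\sigma^{-11}G$, and we may assume $G\le N$. Then

$$[\![x]\!]_1+[\![x_t]\!]+[\![x_{tt}]\!]_{-1}\lesssim N.$$

Let $\tau$ be the frequency dual to $t$. Functions of $\tau$ act as Fourier multipliers. Since $V$ is bounded and holomorphic for $|\mathrm{Im}\,t|\le c/\delta$, a shift of the contour gives

$$[\![1_{I'}V1_Ix]\!]_{-1}\lesssim e^{-c\,\mathrm{dist}(I,I')/\delta}[\![x]\!]_1\tag{12}$$

for any two intervals $I,I'$.

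*Step 1: frequencies in the spectral gap.* Take a smooth partition of unity $\chi_j=\chi(\tau/\eta-j)$, with $\mathrm{supp}\,\chi\subset[-1,1]$, $\eta=M\delta$ and $M$ a large constant. Put $a_j=[\![\chi_jx]\!]_1$, and call $j$ a gap index if $j\eta\in[1/4,3/4]$.

For such $j$, the operator $L(t)-(j\eta)^2:H^1\to H^{-1}$ is uniformly invertible. On the range of $\chi_j$ it differs from $P$ by $O(\eta+\nu)$. Hence

$$a_j\lesssim[\![P\chi_jx]\!]_{-1}\le[\![Px]\!]+\sum_i[\![\,[V,\chi_j]\chi_ix]\!]_{-1}.$$

The convolution kernel of $\chi_j$ has first absolute moment $O(1/\eta)$, and $\dot V=O(\delta)$. So the commutator has norm $O(1/M)$. For $|i-j|\ge3$ we use (12) instead. For large $M$ this gives

$$a_j\le C[\![Px]\!]+\frac CM\sum_i4^{-|i-j|}a_i .$$

Let $n(j)$ be the distance from $j$ to the non-gap indices, and let

$$m=\sup_j \frac{a_j}{[\![Px]\!]+2^{-n(j)}N}.$$

The non-gap indices contribute $O(1)$, and $2^{-n(i)}\le2^{|i-j|}2^{-n(j)}$. Thus $m\le C+Cm/M$, so $m\lesssim1$. There are $O(1/\delta)$ indices whose supports meet $[3/8,5/8]$, and they have $n(j)\ge c/\delta$. Therefore

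$$[\![1_{[3/8,5/8]}x]\!]_1\lesssim G/\delta.\tag{13}$$

*Step 2: high frequencies.* Let $1_+=1_{\tau>1/2}$ and $x_+=1_+x$. Then $Px_+=1_+Px+[V,1_+]x$. Use (13) for the part of $x$ in $[3/8,5/8]$, and (12) for the rest. We get $[\![Px_+]\!]_{-1}\lesssim G/\delta$.

Since $L(t)$ is symmetric, the Hermitian pairing in space and time satisfies

$$\mathrm{Im}\langle Px_+,x_+\rangle=2\nu\langle\tau x_+,x_+\rangle\ge\nu[\![x_+]\!]^2.$$

As $x$ is real, its part $x_{\rm hi}$ in $|\tau|>1/2$ obeys $[\![x_{\rm hi}]\!]^2\lesssim\sigma^{-3}GN$. By (2) and interpolation in $t$,

$$[\![x_{\rm hi}]\!]+[\![Vx_{\rm hi}]\!]_{-1}+[\![\partial_tx_{\rm hi}]\!]_{-1}\lesssim([\![x_{\rm hi}]\!]N)^{1/2}\lesssim\sigma^{-3/4}G^{1/4}N^{3/4}=:Z.\tag{14}$$

*Step 3: the translation mode.* Let $T=H_v^{-1}\partial_v$. Evaluating the commutator on the coordinates $\xi$ and $H$ shows that $[T,D]=\kappa D$, where $\kappa=1/(vH_v)$. Define

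$$\omega_1=\langle D\varphi,y_t\rangle-\langle D^2\varphi,y\rangle,\qquad\omega_2=\langle T\varphi,y_t\rangle-\langle TD\varphi,y\rangle.$$

Apply $D$ and $T$ to $\mathcal A(\varphi)=\mathcal R-D^2\varphi$. This gives $LD\varphi=D\mathcal R-D^3\varphi$ and $LT\varphi=T\mathcal R-TD^2\varphi$, so

$$\dot\omega_1=\langle D\varphi,F\rangle-\langle D\mathcal R,y\rangle,\qquad\dot\omega_2=-\kappa\omega_1+\langle T\varphi,F\rangle-\langle T\mathcal R,y\rangle.\tag{15}$$

By (9), $\kappa+H_v^{-1}\lesssim\sigma^{-1}$. Using $[\![e^{-\nu t}\omega]\!]\le\nu^{-1}[\![e^{-\nu t}\dot\omega]\!]$ twice, we find $[\![e^{-\nu t}\omega_2]\!]\lesssim\sigma^{-5}G$. Since $H_v\omega_2=\langle\partial_v\varphi,y_t\rangle-\langle\partial_vD\varphi,y\rangle$, (7) yields

$$[\![\langle x,K_\xi'\rangle]\!]\lesssim\sigma^{-5}G+\delta([\![x]\!]+[\![x_t]\!]_{-1}).\tag{16}$$

*Step 4: low frequencies.* Pair $Px$ with $x_{\rm lo}=x-x_{\rm hi}$. Only $V$ couples the two parts. We have $\tau^2\le1/4$ on $x_{\rm lo}$, and

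$$\langle Ly,y\rangle-\tfrac14\|y\|^2\ge c\|y\|_1^2-C\langle y,K'_\xi\rangle^2.$$

Hence

$$[\![x_{\rm lo}]\!]_1\lesssim G+[\![Vx_{\rm hi}]\!]_{-1}+[\![\langle x_{\rm lo},K_\xi'\rangle]\!]\lesssim Z+\sigma^{-5}G+\delta[\![x_{\rm lo}]\!],$$

by (14) and (16). Thus $[\![x]\!]\lesssim Z+\sigma^{-5}G$.

*Step 5: the energy norm.* The quantity $\mathcal E=\|y_t\|^2+\langle(L+1)y,y\rangle$ is comparable to $\|Y\|^2$. By (2),

$$\dot{\mathcal E}=2\langle F+y,y_t\rangle+\langle\dot Vy,y\rangle\lesssim(\|F\|+\|y\|)\|Y\|.$$

Integrating against $e^{-2\nu t}$ gives $\nu N\lesssim G+[\![x]\!]$. Therefore

$$N\lesssim\sigma^{-11/4}G^{1/4}N^{3/4}+\sigma^{-7}G,$$

which proves (11).

*Step 6: the initial value problem.* Let $y$ solve (10) with $F=0$. The computation of Step 5, with $L+\nu_1^2/4$ in place of $L+1$, shows that $\|Y(t)\|\lesssim e^{\nu_1|t-t'|/2}\|Y(t')\|$.

Multiply $y$ by a smooth cutoff equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. The product $\tilde y$ solves (10) with a source supported in $[0,1]$ and of size $O(\|Y(0)\|)$. Its norm $N$ is finite at $\nu=\nu_1$.

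Suppose that $N$ is finite at some $\nu\in[\sigma^2,\nu_1]$. Apply (11) to $w_R\tilde y$, where $w_R=e^{\alpha t}/(1+e^{\alpha(t-R)})$ and $0<\alpha\le\sigma^{12}$. Since $|\dot w_R|,|\ddot w_R|\le\alpha w_R$, the extra source $2\dot w_R\tilde y_t+\ddot w_R\tilde y$ is absorbed by the left side. Letting $R\to\infty$ shows that $N$ is finite at $\nu-\alpha$.

After finitely many steps we reach $\nu=\sigma^2$, where (11) gives $N\lesssim\sigma^{-11}\|Y(0)\|$. The norm $\|Y\|$ changes by a bounded factor in unit time, so the pointwise bound follows. The initial time was arbitrary, and the same argument applies with time reversed. ∎

**Theorem 1 (arbitrary sequences).** *Assume (4). Let $0<v_0\le a\delta$, $\|X(0)-\Phi(\xi_0,v_0)\|\le\sigma^{30}$ and $E(X(0))\ge E_*+\sigma$. Then the solution of (8) satisfies (9), and*

$$\|X(t)-\Phi(\xi(t),v(t))\|\le\sigma^{16}\qquad\text{for }0\le t\le\sigma^{-2}.$$

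*Proof.* By (6), $H(\xi_0,v_0)\ge E_*+\sigma/2$, so (9) and Lemma 3 apply. The difference $y=\Psi-\varphi$ solves (10) with

$$F=-\mathcal R-g[\sin(\varphi+y)-\sin\varphi-y\cos\varphi],\qquad\|F\|_{-1}\lesssim\sigma^{100}+\|y\|_1^2.$$

Let $m$ and $m_0$ be the suprema of $\|Y\|$ and $\|y\|$ on $[0,t_1]$, where $t_1\le\sigma^{-2}$. Suppose that $m\le\sigma^{16}$.

For any homogeneous solution $\tilde y$ of (10),

$$\frac d{dt}\big(\langle y_t,\tilde y\rangle-\langle y,\tilde y_t\rangle\big)=\langle F,\tilde y\rangle.$$

Choose $(\tilde y,\tilde y_t)=(0,y/\|y\|)$ at the time of interest. Lemma 3 then gives

$$m_0\lesssim\sigma^{-11}\big(\sigma^{30}+\sigma^{-2}(\sigma^{100}+m^2)\big)\lesssim\sigma^{19}.$$

Next, Taylor expansion gives

$$E(X)-E(\Phi)=\omega_1+\langle\mathcal R,y\rangle+Q,\qquad c\|Y\|^2-C\|y\|^2\le Q\le C\|Y\|^2.$$

The left side is constant up to $O(\sigma^{100})$. By (15) and (2), $|\dot\omega_1|\lesssim\sigma^{100}+m\,m_0$. Hence $m^2\lesssim\sigma^{60}+\sigma^{-2}m\,m_0$, and so $m\lesssim\sigma^{17}$. This improves the assumed bound, and continuity in $t_1$ completes the proof. ∎

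### 3.3 Exact variation of the soliton parameters

To reach infinite times we need a velocity that radiation cannot change in the homogeneous part of the chain. The Bäcklund transformation provides one. It was used for the stability of unperturbed kinks in [18, 19], and (19) below is a form of the eigenvalue equation of Kaup and Newell [20]. In this subsection (4) is not assumed, and constants may depend on a fixed $\bar v<1$.

For $X$ near a free kink, we define $\theta\in\mathbb R$, $w\in H^1$ and $p\in L^2$ by

$$w_z=\Pi-\alpha+\beta,\qquad p=\Psi_z-\alpha-\beta,\tag{17}$$

where

$$\alpha=e^{-\theta}\sin\tfrac{\Psi+w}2,\qquad\beta=e^{\theta}\sin\tfrac{\Psi-w}2.$$

We also put $q_\pm=\frac12\big(e^{-\theta}\cos\frac{\Psi+w}2\pm e^{\theta}\cos\frac{\Psi-w}2\big)$.

At $X=S(\xi,v)$, (17) holds with $w=p=0$ and $\tanh\theta=v$. The linearization of its first equation in $(w,\theta)$ is

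$$(w,\vartheta)\mapsto w_z-\gamma\tanh(\gamma(z-\xi))\,w-2\gamma\vartheta\,\mathrm{sech}(\gamma(z-\xi)).$$

This is an isomorphism from $H^1\times\mathbb R$ to $L^2$. Indeed, pairing with $\mathrm{sech}$ determines $\vartheta$, and $w$ is then found by integrating inwards from $\pm\infty$. So $(\theta,w,p)$ is locally unique and depends smoothly on $X$.

We set $v=\tanh\theta$, fix $\xi$ by $\langle\Psi-k,k_z\rangle=0$, and put $d=\|X-S(\xi,v)\|$. The implicit function theorem gives $\|(w,p)\|\lesssim d$, and

$$d+|v-v_1|+|\xi-\xi_1|\lesssim\|X-S(\xi_1,v_1)\|$$

for every nearby free kink $S(\xi_1,v_1)$. Conversely, (17) gives

$$\Psi_z-2\gamma\sin\tfrac\Psi2=p+O(|w|),\qquad\Pi+2\gamma v\sin\tfrac\Psi2=w_z+O(|w|).$$

So $d\lesssim\|(w,p)\|$ by Lemma 1(a).

Using $\cos w-\cos\Psi=2\alpha\beta$, the difference of the energy densities of $X$ and $(w,p)$ is

$$\alpha(\Psi+w)_z+\beta(\Psi-w)_z=-4\partial_zq_+.$$

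Hence $E^0(X)=8\gamma+E^0(w,p)$. With $\mathcal H=8\gamma+\epsilon U(\xi,v)$ and $\rho=\rho(\xi)$, we have $E-\mathcal H=E^0(w,p)+O(\epsilon\rho d+\epsilon d^2)$. Therefore

$$cd^2-C\epsilon^2\rho^2\le E-\mathcal H\le C(d^2+\epsilon^2\rho^2).\tag{18}$$

Let $\mu=\exp\int_\xi^zq_+\,dz'$. Since $q_+=-\gamma\tanh\gamma(z-\xi)+O(d)$ uniformly in $z$,

$$|\mu-\mathrm{sech}\,\gamma(z-\xi)|\lesssim d\,e^{-|z-\xi|/2}.$$

Vary the first equation of (17) in a direction $(\Psi_1,\Pi_1)$ and pair the result with $\mu$. The variation of $w$ drops out, leaving

$$d\theta(\Psi_1,\Pi_1)\int\mu(\alpha+\beta)\,dz=\langle\mu,\,q_-\Psi_1-\Pi_1\rangle.$$

As $\mu\in H^1$ depends continuously on $X$, this differential extends continuously to $L^2\times H^{-1}$. So $\theta$ is $C^1$ along solutions.

From (17) we also obtain

$$\partial_z[\mu(\alpha+\beta)]=\mu(q_+\Psi_z+q_-\Pi+\sin\Psi).$$

When we insert (1) into $d\theta$, the terms without $\epsilon$ therefore integrate to zero. What remains is the exact law

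$$\dot\theta\int\mu(\alpha+\beta)\,dz=\epsilon\int\mu\,(s\,q_+\Psi_z+h\sin\Psi)\,dz.\tag{19}$$

Expanding (19) about $S$, and differentiating the condition that defines $\xi$, we get

$$\dot\theta=-\frac{\epsilon U_\xi}{8\gamma}+O(\epsilon\rho d),\qquad\dot\xi=v+O(d+\epsilon\rho).\tag{20}$$

Since $U$ and its first derivatives are $O(\rho)$, the leading terms cancel in $\dot{\mathcal H}$, and

$$|\dot{\mathcal H}|\lesssim\epsilon\rho(d+\epsilon\rho).\tag{21}$$

**Lemma 4.** *Let $0<v_0\le\bar v$, $\|X(0)-S(\xi_0,v_0)\|\le d_0$ and $\xi_0+1\le\xi_1\le\infty$. Put $I=(\epsilon/v_0)\int_{\xi_0}^{\xi_1}\rho$, and suppose that $d_0+I\le cv_0$. Then, until $\xi$ reaches $\xi_1$,*

$$\dot\xi\ge v_0/2,\qquad d+|v-v_0|\lesssim d_0+I.$$

*If $\xi_1=\infty$, then $v(t)$ has a limit $v_+$, and $0\le E-8\gamma(v_+)\lesssim(d_0+I)^2$.*

*Proof.* Consider an interval on which $\dot\xi\ge v_0/2$, $\xi\le\xi_1$, and $d$ and $|v-v_0|$ are small. There $\epsilon\rho+\epsilon\int\rho\,dt\lesssim I$. By (18) and (21),

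$$\sup d^2\lesssim d_0^2+I^2+I\sup d,$$

so $d\lesssim d_0+I$. By (20), $|v-v_0|+|\dot\xi-v_0|\lesssim d_0+I$. These bounds improve the assumptions, so they persist.

If $\xi_1=\infty$, then $\dot\theta$ is integrable and $\rho(\xi(t))\to0$. Letting $t\to\infty$ in (18) gives the last claim. ∎

### 3.4 Transmission and the critical velocity

We call a solution *transmitted* if it stays close to $S(\xi(t),v(t))$ for all $t\ge0$, with $\xi(t)\to\infty$ and $v(t)\to v_+>0$. We call it *blocked* if $\Psi(\zeta,t)>\pi$ at some fixed site $\zeta$ for all $t\ge0$. In that case the centre of the kink never passes $\zeta$.

**Theorem 2 (slow kinks).** *Assume (4), and let the inhomogeneity have length $\ell\le\sigma^{-1}$. Suppose that*

$$0<v_0\le a\delta,\qquad\xi_0\le-\ell-2/\delta,\qquad\|X(0)-S(\xi_0,v_0)\|\le\sigma^{31}.$$

(i) *If $E\ge E_*+\sigma$, the kink is transmitted and $|v_+-v_0|\lesssim\sigma^{16}$. The distance $\|X-S(\xi,v)\|$ is $O(\epsilon+\sigma^{16})$ for all $t\ge0$, and is $O(\sigma^{16})$ once $\xi\ge\ell+1/\delta$.*

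(ii) *If $E\le E_*-\sigma$, the kink is blocked.*

*Proof.* Put $\xi_\pm=\pm(\ell+1/\delta)$. Outside $(\xi_-,\xi_+)$ we have $\rho\le\sigma^{32}$, so $E=8\gamma(v_0)+O(\sigma^{31})$. Also $E_*\ge8$, by letting $\zeta\to\infty$ in (3).

(i) Here $v_0\ge c\sqrt\sigma$. Apply Lemma 4 with $\xi_1=\xi_-$, for which $I\lesssim\sigma^{31}$. The solution arrives within $C\sigma^{31}$ of $S(\xi_-,v_0)$. By (5), it is then within $\sigma^{30}$ of $\Phi(\xi_-,v_0)$.

By (9), the particle orbit from this point reaches $\xi_+$ in a time $O(\sigma^{-3/2})$, so Theorem 1 covers the whole crossing. Let $v_1$ be the particle velocity at $\xi_+$. At both ends $H=8\gamma+O(\sigma^{32})$, so $|v_1-v_0|\lesssim\sigma^{31}$. The solution is therefore within $C\sigma^{16}$ of $S(\xi_+,v_0)$. Lemma 4 with $\xi_1=\infty$ controls all later times.

(ii) Choose $\zeta$ with $\Gamma(\zeta)>E+\sigma/2$. Then $\Gamma(\zeta)\ge8+\sigma/4$, so (3) forces $\zeta\in(\xi_-,\xi_+)$. Thus $\Psi(\zeta,0)>\pi$. An equality $\Psi(\zeta,t)=\pi$ would imply $E\ge\Gamma(\zeta)$, which is false. ∎

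With $\delta=(v_0+\sqrt\epsilon)/a$, the change of velocity in (i) is $O\big(e^{-c/(v_0+\sqrt\epsilon)}\big)$, and the same bound holds for the change of width.

For an inhomogeneity of finite length, define the critical velocity $v_c\ge0$ by $8\gamma(v_c)=E_*$.

**Theorem 3 (all velocities).** *Fix $\ell$ and $\bar v<1$, and let $\epsilon$ be sufficiently small. Let the inhomogeneity have length $\ell$, and let $X(0)=S(\xi_0,v_0)$ with $\xi_0\le-\ell-\epsilon^{-1/2}$ and $0<v_0\le\bar v$. Then, with $c>0$ depending only on $\ell$ and $\bar v$, the kink is*

- *transmitted if $v_0\ge v_c+e^{-c/\sqrt\epsilon}$;*
- *blocked if $v_0\le v_c-e^{-c/\sqrt\epsilon}$.*

*If $v_0\ge C\sqrt{\epsilon\ell}$, then moreover $d+|v-v_0|\lesssim\epsilon\ell/v_0$ for all $t\ge0$, and*

$$0\le E-8\gamma(v_+)\lesssim(\epsilon\ell/v_0)^2.\tag{22}$$

*Proof.* For $v_0\ge C\sqrt{\epsilon\ell}$, use Lemma 4 with $d_0=0$, $\xi_1=\infty$ and $I\lesssim\epsilon\ell/v_0$. By (3), we may enlarge $C$ so that this range lies above $v_c$.

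For smaller $v_0$, use Theorem 2 with $\delta=C\sqrt{\epsilon\ell}/a$. If $|v_0-v_c|\ge\sqrt\sigma$, then $|8\gamma(v_0)-E_*|\ge4\sigma$, so the corresponding case of that theorem applies. ∎

Since $E\to8\gamma(v_0)$ as $\xi_0\to-\infty$, (22) shows that a kink arriving from far away gains no speed. At fixed $v_0$ it loses at most $O(\epsilon^2)$.

#### 3.4.1 Localized inhomogeneity

Take the first profile of [4], now fixed to the chain: $s=A\,\mathrm{sech}\,z$ and $h=B\,\mathrm{sech}\,z$, with $|A|,|B|\le1$. It has length $2$. The function $U(\xi,0)$ has its extremum $\pi(A+B)$ at $\xi=0$, so (3) gives

$$v_c^2=\tfrac\pi4\,\epsilon\,(A+B)_++O(\epsilon^2).$$

For any inhomogeneity of finite length with $s,h\le0$, we have $\Gamma(\zeta)\le E(K_\zeta,0)\le8$. Hence $v_c=0$ exactly. In particular, for

$$\Psi_{tt}-\Psi_{zz}+\sin\Psi=\epsilon\,\delta_{\rm Dirac}(z)\sin\Psi,$$

every kink of Theorem 3 with $v_0\ge e^{-c/\sqrt\epsilon}$ escapes and remains stable for all time. This proves for the field equation an upper bound on the capture threshold of the exponential form found in [8, 9] for the reduced model.

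For the opposite sign of the impurity, $\Gamma(\zeta)\le E(K_\zeta,0)\le8+2\epsilon$, and the Bogomolny identity gives $\Gamma(0)=8+2\epsilon$. So $v_c^2=1-(1+\epsilon/4)^{-2}$ exactly.

#### 3.4.2 Periodic inhomogeneity

For $s=A\cos z$ and $h=B\cos z$, with $|A|,|B|\le1$, we have

$$U(\xi,0)=\frac{2\pi(A+B)}{\sinh(\pi/2)}\cos\xi,\qquad E_*=8+\frac{2\pi\epsilon|A+B|}{\sinh(\pi/2)}+O(\epsilon^2).$$

By (5), the kink of Theorem 1 obeys

$$\frac8{\sqrt{1-v^2}}+\frac{2\pi\epsilon(A+B)}{\sinh(\pi/2)}\cos\xi=\text{const}+O(\epsilon\delta^2).$$

The construction in Lemma 2 commutes with translation by $2\pi$. The particle velocity, and with it the width parameter $1/\gamma$, is therefore an exactly periodic function of $\xi$. The field follows this motion over at least $c\,e^{3a/(2\delta)}$ periods. For a periodic tract of length at most $e^{a/\delta}$ inside a homogeneous chain, Theorem 2 gives the conclusion for all time.

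## 4. Conclusions

We have studied the open states of the completely inhomogeneous rotator chain with the sequence fixed along the molecule. The velocity and width of a kink vary while it crosses the sequence and are then restored. The remaining change is at most of second order for a fast kink and exponentially small for a slow one. A single static quantity, the barrier $E_*$, decides whether a slow open state is transmitted, even through exponentially long and irregular sequences. The stability asserted in [4] thus holds for transmitted kinks for all time, while the first order velocity correction found there does not persist when the profile is fixed to the chain.

The results concern the continuum model without friction, and the exponential estimates require exponentially little initial radiation. We have not computed the optimal exponent, proved that capture occurs inside the remaining window, or controlled fast kinks in infinite sequences.
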